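\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,dsfont,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathds{R}}
\newcommand{\N}{\mathds{N}}
\renewcommand{\H}{\mathds{H}}
\renewcommand{\S}{\mathds{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\h}{\mathrm{h}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\arccot}{arccot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{sfyp}{\sc Singular fractional Yamabe problem}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title[Multiplicity in the singular fractional Yamabe problem]{A simpler proof of multiplicity in the singular fractional Yamabe problem on spheres}
\author{Claude}
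\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give simpler proofs of the theorems of Bettiol, Gonz\'alez and Maalaoui on complete conformal metrics with constant $\gamma$-fractional curvature on $\S^n\setminus\S^k$. The proofs work for every $0<\gamma<\frac n2-k$. In the bifurcation argument, an elementary count of eigenvalues of hexagons replaces the spectral theory of degenerating hyperbolic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The Yamabe problem has an analogue of every order $2\gamma\in(0,n)$. When $(M^n,\g)$ lies at the infinity of a Poincar\'e--Einstein manifold, scattering theory attaches to it a conformally covariant operator $P_\gamma$ and a \emph{$\gamma$-fractional curvature} $Q_\gamma=P_\gamma(1)$, see \cite{GZ,CG}. For $\gamma=1$ this is the scalar curvature, up to a factor. The search for conformal metrics with constant $Q_\gamma$ on closed manifolds began in \cite{GQ}. We consider its noncompact version.

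\begin{sfyp}
Remove a closed set $\Lambda$ from a closed manifold $(M^n,\g)$. Which complete metrics in the conformal class of $\g$ on $M\setminus\Lambda$ have constant $Q_\gamma$?
\end{sfyp}

Solutions singular along a submanifold were obtained by gluing in \cite{ACDFGW}. The model case is the complement $\S^n\setminus\S^k$ of a great subsphere, which is conformal to $\S^{n-k-1}\times\H^{k+1}$, with $\H^1=\R$. The product metric is the \emph{trivial solution}. If $k<\frac n2-\gamma$, its curvature is the positive constant
\begin{equation*}
Q_\gamma(n,k)=4^{\gamma}\,\frac{\Gamma\big(\frac{n+2\gamma}{4}\big)\,\Gamma\big(\frac{n-2k+2\gamma}{4}\big)}{\Gamma\big(\frac{n-2\gamma}{4}\big)\,\Gamma\big(\frac{n-2k-2\gamma}{4}\big)}.
\end{equation*}
A solution is \emph{periodic} if it is lifted from a compact quotient, in which case it is automatically complete. We call two metrics \emph{homothetic} if they become isometric after one is multiplied by a constant.

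Bettiol, Gonz\'alez and Maalaoui \cite{BGM} proved two multiplicity theorems for periodic solutions. We reprove both, beginning with the bifurcation theorem.

\begin{mainthm}\label{thmA}
Let $n\geq3$ and $0<\gamma<\frac n2-1$. On $\S^n\setminus\S^1$, uncountably many pairwise nonhomothetic periodic solutions of the singular fractional Yamabe problem bifurcate from the trivial solution. Their $\gamma$-fractional curvatures can be taken as close to $Q_\gamma(n,1)$ as desired.
\end{mainthm}

This contains \cite[Thm.~A]{BGM}, which assumes $n\geq4$ and $\gamma<c_n$ for certain constants $c_n<\frac n2-1$. The extension to the whole interval was expected there, and the question of whether the solutions are mutually nonisometric was left open. The cases $\gamma=1$ and $\gamma=2$ go back to \cite{BPSa} and \cite{BPSi}.

We keep the general plan of those papers, which is to pinch a hyperbolic surface until the Morse index of the trivial solution jumps. The hard point is to find a surface on which the trivial solution is nondegenerate. For this, \cite{BGM} uses the avoidance principle \cite[Prop.~2.4]{BPSa}, which rests on a deep theorem of Wolpert on eigenvalue branches of degenerating surfaces. That proof also requires the full spectrum of $P_\gamma$, its monotonicity through digamma functions, and the Gamma function inequality that defines $c_n$.

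Two observations make these steps unnecessary. First, on functions of the hyperbolic factor alone, $P_\gamma$ is a function of the Laplacian, and Euler's product shows at once that this function is increasing. Degeneracy then means that a single number $\lambda_*>0$ is a Laplace eigenvalue. Second, $\lambda_*$ can be avoided by counting. We use functions invariant under reflection in the sides of a hexagon $R_q$ with four right angles and two angles $\pi/q$. If $\lambda_*>\frac14$ were a Neumann eigenvalue of every $R_q$, the number of eigenvalues below $\lambda_*$ would grow at least linearly in $q$. However, this number is $O(\log q)$. If $\lambda_*\leq\frac14$, the regular right-angled hexagon works. The price is that we obtain bifurcation on particular surfaces, whereas the proof in \cite{BGM} applies to each genus $\geq2$ when $\gamma<c_n$.

Monotonicity of eigenvalues with respect to angles was discovered by Judge \cite{Judge}, for cone surfaces in a fixed conformal class. The version needed here is a change of variables. The accumulation of spectrum as angles tend to zero is analyzed in \cite{GJ}, and our test functions on a pinched neck are those of Buser \cite[Ch.~8]{Buser}.

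The same reduction to the hyperbolic factor handles all dimensions $k$.

\begin{mainthm}\label{thmB}
Let $n\geq3$, $\gamma>0$ and $0\leq k<\frac n2-\gamma$. The singular fractional Yamabe problem on $\S^n\setminus\S^k$ has infinitely many pairwise nonhomothetic periodic solutions.
\end{mainthm}

This contains \cite[Thm.~B]{BGM}, which gives any prescribed finite number of solutions if $\gamma<1$ is close enough to $\frac12$ or $1$, and it confirms the conjecture stated after that theorem. Integer values of $\gamma$ were treated in \cite{BP,BPSi,APW,ACPW}, and periodic solutions for $k=0$ and $\gamma<1$ were built in \cite{DPGW}. Following \cite{BP,BGM}, we pass to coverings of large volume. Since the equation is subcritical on one factor of a product, as exploited for $\gamma=1$ in \cite{AFP}, we need neither an Aubin-type inequality nor the Positive Mass Theorem. Positivity follows from Euler's product, in the way it follows from a finite factorization for integer $\gamma$ in \cite{CM}. The dual variational problem we use is modeled on \cite{HY}.

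Section~\ref{sec:prelim} collects definitions and a standard bifurcation criterion. Section~\ref{sec:trivial} reduces the problem to the hyperbolic factor. Theorems~\ref{thmA} and~\ref{thmB} are proved, independently of each other, in Sections~\ref{sec:A} and~\ref{sec:B}.

\section{Background on the fractional Yamabe problem}\label{sec:prelim}

Throughout, $n\geq3$, $\gamma>0$, $0\leq k<\frac n2-\gamma$, and $p=\frac{n+2\gamma}{n-2\gamma}$. We write $H^\nu$ for the $L^2$ Sobolev space of order $\nu$.

\subsection{Fractional curvature of compact quotients}
Let $(\Sigma^{k+1},\h)$ be a closed connected hyperbolic manifold, or a circle if $k=0$. The quotient $M=\S^{n-k-1}\times\Sigma$ of $\S^n\setminus\S^k$, with its product metric $\g$, is filled by the corresponding quotient of $\H^{n+1}$. This is $\R^{n-k}\times\Sigma$ with the metric
\begin{equation*}
\g^+=\dd\sigma^2+\sinh^2\!\sigma\;\g_{\S^{n-k-1}}+\cosh^2\!\sigma\;\h
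\end{equation*}
and defining function $\rho=2e^{-\sigma}$. For $\gamma\notin\N$ and $u\in C^\infty(M)$, consider the problem
\begin{equation}\label{eq:ext}
\Delta_{\g^+}U+\big(\tfrac{n^2}4-\gamma^2\big)U=0,\qquad U=U_1\,\rho^{\frac n2-\gamma}+U_2\,\rho^{\frac n2+\gamma},\qquad U_1|_{\rho=0}=u,
\end{equation}
with $U_1,U_2$ smooth and even in $\rho$ near $\rho=0$. By \cite{GZ}, it has a unique solution provided $\frac{n^2}4-\gamma^2$ is not an $L^2$ eigenvalue. This holds here, because the positive supersolution $(\cosh\sigma)^{-n/2}$ shows that $-\Delta_{\g^+}\geq\frac{n^2}4$. One defines
\begin{equation*}
P_\gamma u=4^\gamma\frac{\Gamma(\gamma)}{\Gamma(-\gamma)}\,U_2|_{\rho=0},
\end{equation*}
and extends the definition to $\gamma\in\N$ by continuity. Then $P_\gamma$ is an elliptic pseudodifferential operator of order $2\gamma$. For $u>0$, the metric $\g_u=u^{\frac4{n-2\gamma}}\g$ has $\gamma$-fractional curvature $u^{-p}P_\gamma u$, see \cite{GZ,CG}.

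\subsection{A bifurcation criterion}
We use the notion of bifurcation in \cite[Sec.~4.2]{BGM}. A path $\g(t)$ of product metrics on $M$ \emph{bifurcates} at $t_*$ if there are $t_j\to t_*$ and metrics $\g_j\to\g(t_*)$ of constant $\gamma$-fractional curvature, such that $\g_j\neq\g(t_j)$ has the same conformal class and volume as $\g(t_j)$. The lifts of the $\g_j$ are said to bifurcate from the trivial solution. The usual Morse index criterion needs nondegeneracy at only one end of the path:

\begin{lemma}\label{lem:bif}
Let $f_t$, $t\in[t_0,t_1]$, be $C^2$ functionals on a Hilbert space that satisfy the Palais--Smale condition and depend continuously on $t$ in the $C^1$ norm on bounded sets. Let $w_0$ be a critical point of every $f_t$, with Fredholm Hessian and finite Morse index $i(t)$. If $w_0$ is nondegenerate for $f_{t_0}$ and $i(t_1)>i(t_0)$, then every neighborhood of $w_0$ contains a critical point $w\neq w_0$ of some $f_t$.
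\end{lemma}

\begin{proof}
Otherwise, some ball contains $w_0$ as the only critical point of each $f_t$. The critical groups $C_*(f_t,w_0)$ are then independent of $t$, by \cite[Ch.~I, Thm.~5.6]{Chang}. In degree $i(t_0)$, the group of $f_{t_0}$ is nonzero by nondegeneracy. That of $f_{t_1}$ is zero, since critical groups vanish below the Morse index; see \cite[Ch.~I, Thms.~4.1 and~5.4]{Chang}. This is a contradiction.
\end{proof}

\section{On the trivial solution and the reduced equation}\label{sec:trivial}

All our conformal factors are functions on $\Sigma$, so we only compute $P_\gamma$ on such functions. The formula below is a case of \cite[Thm.~3.5]{ACDFGW} and \cite[Prop.~3.3]{BGM}. We include its short derivation.

\begin{proposition}\label{prop:symbol}
On functions on $\Sigma$, we have $P_\gamma=\Theta(-\Delta_\h)$, where
\begin{equation*}
\Theta(\lambda)=4^\gamma\,\frac{\Gamma(\alpha_++\gamma)\,\Gamma(\alpha_-+\gamma)}{\Gamma(\alpha_+)\,\Gamma(\alpha_-)},\qquad \alpha_\pm=\tfrac{n-k-2\gamma}4\pm\tfrac12\sqrt{\tfrac{k^2}4-\lambda}.
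\end{equation*}
Moreover, $\Theta(0)=Q_\gamma(n,k)$, $\Theta(\lambda)\sim\lambda^\gamma$ as $\lambda\to+\infty$, and there are constants $0<A_j<B_j$ such that
\begin{equation}\label{eq:product}
\theta(\lambda):=\frac{\Theta(0)}{\Theta(\lambda)}=\prod_{j=0}^\infty\frac{1+\lambda/B_j}{1+\lambda/A_j},\qquad\lambda\geq0.
\end{equation}
\end{proposition}

\begin{proof}
By continuity, it suffices to prove the first claim for $\gamma\notin\N$. Let $-\Delta_\h\phi=\lambda\phi$, and put $x=\cosh^{-2}\sigma=\rho^2(1+\rho^2/4)^{-2}$ and $D=x\frac{\dd}{\dd x}$. For $U=x^{\frac{n-2\gamma}4}y(x)\,\phi$, the equation in \eqref{eq:ext} is the hypergeometric equation
\[
D(D-\gamma)\,y=x\,(D+\alpha_+)(D+\alpha_-)\,y.
\]
Its solution that is smooth at $\sigma=0$ is $y={}_2F_1\big(\alpha_+,\alpha_-;\frac{n-k}2;1-x\big)$. By the connection formula \cite[15.3.6]{AS},
\[
\frac{y(x)}{\Gamma\big(\frac{n-k}2\big)}=\frac{\Gamma(\gamma)}{\Gamma(\alpha_++\gamma)\Gamma(\alpha_-+\gamma)}\,y_1(x)+\frac{\Gamma(-\gamma)}{\Gamma(\alpha_+)\Gamma(\alpha_-)}\,x^\gamma y_2(x),
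\]
where $y_1,y_2$ are analytic at $0$ with value $1$. Hence $P_\gamma\phi=\Theta(\lambda)\phi$.

The value $\Theta(0)$ is immediate, and Stirling's formula gives the asymptotics. Finally, set
\[
A_j=\big(2j+\tfrac n2-\gamma\big)\big(2j+\tfrac n2-k-\gamma\big),\qquad B_j=\big(2j+\tfrac n2+\gamma\big)\big(2j+\tfrac n2-k+\gamma\big).
\]
Then $4(j+\alpha_+)(j+\alpha_-)=A_j+\lambda$ and $4(j+\alpha_++\gamma)(j+\alpha_-+\gamma)=B_j+\lambda$. Thus \eqref{eq:product} follows from Euler's product
$\frac{\Gamma(\alpha+\gamma)}{\Gamma(\alpha)}=\lim_{m\to\infty}m^\gamma\prod_{j=0}^m\frac{j+\alpha}{j+\alpha+\gamma}$.
\end{proof}

By \eqref{eq:product}, $\theta$ decreases strictly from $1$ to $0$. Let $\lambda_*>0$ be the unique number with
\begin{equation}\label{eq:lambda}
p\,\theta(\lambda_*)=1.
\end{equation}
Since $\theta(\lambda)$ is comparable to $(1+\lambda)^{-\gamma}$, the self-adjoint operator $G=\theta(-\Delta_\h)$ is bounded from $H^\nu(\Sigma)$ to $H^{\nu+2\gamma}(\Sigma)$ for all $\nu$. Also $G1=1$. Each smooth positive solution of
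\begin{equation}\label{eq:main}
u=G(u^p)\quad\text{on }\Sigma
\end{equation}
gives a periodic solution $\g_u$ on $\S^n\setminus\S^k$ with curvature $Q_\gamma(n,k)$. To tell these apart, we regard $u$ as a function on $\H^{k+1}$.

\begin{lemma}\label{lem:homothety}
Let $u,v$ be smooth positive functions on $\H^{k+1}$. If $\g_u$ and $\g_v$ are homothetic, then $v=c\,u\circ\psi$ for some $c>0$ and $\psi\in\Isom(\H^{k+1})$.
\end{lemma}

\begin{proof}
A homothety is a conformal diffeomorphism of $\S^n\setminus\S^k$. By Liouville's theorem, it is a M\"obius transformation preserving $\S^k$. These transformations form the group $\mathrm O(n-k)\times\Isom(\H^{k+1})$, which acts isometrically on $\S^{n-k-1}\times\H^{k+1}$, factor by factor.
\end{proof}

\section{\texorpdfstring{Uncountably many solutions on $\S^n\setminus\S^1$}{Uncountably many solutions singular along a circle}}\label{sec:A}

In this section $k=1$. For a compact convex polygon $R\subset\H^2$, let $0=\mu_0<\mu_1\leq\cdots$ be its Neumann eigenvalues, and let $N(R)=\#\{j\geq 0:\mu_j<\lambda_*\}$. Thus $N(R)$ is the index of the quadratic form
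\[
J_R(u)=\int_R\big(|\nabla u|^2-\lambda_*u^2\big)\,\dd A,\qquad u\in H^1(R).
\]

\subsection{Index and nullity of hexagons}
Let $s$ be arclength along a geodesic of $\H^2$, and let $z\in(-1,1)$ be the hyperbolic tangent of the signed distance to it. In these Fermi coordinates, the metric is
\[
\frac{\dd s^2}{1-z^2}+\frac{\dd z^2}{(1-z^2)^2},
\]
and the geodesics are the vertical lines and the graphs $z=c_1e^s+c_2e^{-s}$. Given $t,\tau,\beta>0$, put $b=\tanh\beta$ and
\[
R=\big\{|s|\leq t+\tau,\ 0\leq z\leq b\,\eta(s)\big\},\qquad
\eta(s)=\begin{cases}\frac{\cosh s}{\cosh t},&|s|\leq t,\\[3pt] \frac{\cosh(t+\tau-|s|)}{\cosh\tau},&|s|\geq t.\end{cases}
\]
This is a convex geodesic hexagon, see Figure~\ref{fig:hex}. It has four right angles, and its angle at each of the vertices $(\pm t,b)$ is
\[
\arccot(\sinh\beta\tanh t)+\arccot(\sinh\beta\tanh\tau).
\]
This angle decreases from $\pi$ to $0$ as $\beta$ increases. For an integer $q\geq2$, let $R_q(t,\tau)$ be the hexagon in which it equals $\pi/q$. This hexagon depends smoothly on $(t,\tau)$ and has area $2\pi(1-\frac1q)$. For fixed $(t,\tau)$, the height $\beta$ increases with $q$ and $\sinh\beta=O(q)$. All vertices lie within distance $t+\tau+\beta$ of the origin, so the perimeter is $O(\log q)$.

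\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick,fill=black!8] (-3.2,0) -- (3.2,0)
 -- plot[domain=3.2:2] (\x,{1.5*cosh(3.2-(\x))/cosh(1.2)})
 -- plot[domain=2:-2] (\x,{1.5*cosh(\x)/cosh(2)})
 -- plot[domain=-2:-3.2] (\x,{1.5*cosh(3.2+(\x))/cosh(1.2)}) -- cycle;
\draw[dashed] (2,0)--(2,1.5);
\draw[dashed] (0,0)--(0,0.4);
\node[below] at (0,0) {$0$};
\node[below] at (2,0) {$t$};
\node[below] at (3.2,0) {$t+\tau$};
\node[above] at (2,1.5) {$\pi/q$};
\node[above] at (-2,1.5) {$\pi/q$};
\end{tikzpicture}
\caption{The hexagon $R_q(t,\tau)$ in the coordinates $(s,z)$. Increasing $q$ stretches it vertically. Increasing $t$ pinches it at $s=0$.}\label{fig:hex}
\end{figure}

\begin{lemma}\label{lem:poincare}
A convex polygon contained in a hyperbolic disk of radius $r$ has $\mu_1\geq\pi^2/\sinh^2(2r)$.
\end{lemma}

\begin{proof}
In the Klein model centered at the center of the disk, the polygon is a Euclidean convex set of diameter $d\leq2\tanh r$. It therefore satisfies the Payne--Weinberger inequality $\min_c\int(u-c)^2\,\dd x\leq\frac{d^2}{\pi^2}\int|\partial u|^2\,\dd x$, where $\partial u$ is the Euclidean gradient \cite{PW}. On the disk,
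\[
\dd A=\frac{\dd x}{(1-|x|^2)^{3/2}}\leq\cosh^3\!r\;\dd x,\qquad |\nabla u|^2\,\dd A\geq\sqrt{1-|x|^2}\,|\partial u|^2\,\dd x\geq\frac{|\partial u|^2\,\dd x}{\cosh r}.
\]
Hence $1/\mu_1\leq 4\pi^{-2}\tanh^2 r\,\cosh^4r=\pi^{-2}\sinh^2(2r)$.
\end{proof}

The following proposition is the core of the proof. It uses nothing about $\lambda_*$ except that $\lambda_*>0$.

\begin{proposition}\label{prop:jump}
There are $q\geq2$, $0<t_0<t_1$ and a nonempty open interval $I$ such that, for all $\tau\in I$:
\begin{enumerate}
\item[\rm(i)] $\lambda_*$ is not a Neumann eigenvalue of $R_q(t_0,\tau)$;
\item[\rm(ii)] $N(R_q(t_1,\tau))>N(R_q(t_0,\tau))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Nearby hexagons are bi-Lipschitz equivalent with constants close to $1$, so each $\mu_j$ is continuous in $\tau$. It therefore suffices to obtain (i) and (ii) for one value of $\tau$.

\smallskip
\emph{Case 1: $\lambda_*>\frac14$.} Take $t_0=\tau=1$. Writing $u=(1-z^2)^{1/4}v$, we have
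\[
|\nabla u|^2\,\dd A=\Big(v_s^2+v_z^2-\big(zv_z+\tfrac v2\big)^2+\frac{v^2}{4(1-z^2)}\Big)\dd s\,\dd z,\qquad u^2\,\dd A=\frac{v^2\,\dd s\,\dd z}{1-z^2}.
\]
The substitution $z=b\zeta$ maps $R=R_q(t,\tau)$ onto $\Omega=\{|s|\leq t+\tau,\ 0\leq\zeta\leq\eta(s)\}$, which does not depend on $q$, and gives
\begin{equation}\label{eq:key}
\frac{J_R(u)}b=\int_\Omega\Big(v_s^2+\frac{v_\zeta^2}{b^2}-\big(\zeta v_\zeta+\tfrac v2\big)^2-\frac{\lambda_*-\frac14}{1-b^2\zeta^2}\,v^2\Big)\dd s\,\dd\zeta.
\end{equation}
For each nonzero $v\in H^1(\Omega)$, the right side is strictly decreasing in $b$, hence in $q$.

Suppose that $\lambda_*$ is an eigenvalue of $R_q:=R_q(1,1)$ for every $q$. Then \eqref{eq:key} is nonpositive on a subspace of $H^1(\Omega)$ of dimension $N(R_q)+1$. It becomes negative definite on that subspace when $q$ is replaced by $q+1$. Thus $N(R_{q+1})\geq N(R_q)+1$, and
\begin{equation}\label{eq:linear}
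N(R_q)\geq q-2\quad\text{for all }q.
\end{equation}
On the other hand, fix $r>0$ with $\pi^2/\sinh^2(2r)\geq\lambda_*$, and choose a maximal $r$-separated subset of $R_q$, with $m$ points. Its Voronoi cells in $R_q$ are convex and lie in disks of radius $r$. By Lemma~\ref{lem:poincare}, $J_{R_q}\geq0$ on functions with mean zero on every cell, so $N(R_q)\leq m$. The disks of radius $r/2$ about the $m$ points are disjoint and lie in the $r$-neighborhood of $R_q$. This neighborhood has area $O(\log q)$, since $R_q$ has bounded area and perimeter $O(\log q)$. Hence $N(R_q)=O(\log q)$, contradicting \eqref{eq:linear}. So (i) holds for some $q$, which we fix.

For (ii), take $v=\chi(s)/\sqrt{\cosh s}$ in \eqref{eq:key}, with $\chi\in C_c^\infty(0,t)$. Using $1-b^2\zeta^2\leq1$ and integrating by parts, we get
\begin{align*}
\frac{\cosh t}b\,J_R(u)&\leq\int\big(v'^{\,2}-\lambda_*v^2\big)\cosh s\;\dd s\\
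&=\int\Big(\chi'^{\,2}-\big(\lambda_*-\tfrac14\big)\chi^2+\frac{\chi^2}{4\cosh^2s}\Big)\dd s.
\end{align*}
Fix $\chi_0\in C_c^\infty(\R)$ with $\int\chi_0'^{\,2}<(\lambda_*-\frac14)\int\chi_0^2$. The last integral is negative for all translates of $\chi_0$ far enough to the right. As $t$ grows, arbitrarily many of these fit in $(0,t)$ with disjoint supports. Hence $N(R_q(t,1))\to\infty$ as $t\to\infty$, which gives (ii).

\smallskip
\emph{Case 2: $\lambda_*\leq\frac14$.} Take $q=2$. The regular right-angled hexagon, placed in $z\geq0$ with one side on $z=0$ centered at the origin, is $R_2(t_0,\tau)$ for some $t_0$ and $\tau$. Its circumradius satisfies $\cosh r=\cot\frac\pi6\cot\frac\pi4=\sqrt3$. Lemma~\ref{lem:poincare} gives $\mu_1\geq\pi^2/24>\frac14$. So (i) holds, and $N(R_2(t_0,\tau))=1$.

On $R_2(t,\tau)$, the function $u=\max(-1,\min(s,1))$ has mean zero by symmetry, and $|\nabla u|\leq1$. It equals $\pm1$ outside the part where $|s|\leq1$. The area of that part tends to $0$ as $t\to\infty$, while the total area is $\pi$. Thus $\mu_1\to0$, which gives (ii).
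\end{proof}

\subsection{Bifurcation}
Fix $q,t_0,t_1$ and $\tau\in I$ as in Proposition~\ref{prop:jump}, and write $R(t)=R_q(t,\tau)$. We first turn these hexagons into a path of closed surfaces.

By Poincar\'e's polygon theorem, the reflections in the sides of $R(t)$ generate a discrete group with fundamental domain $R(t)$, isomorphic to a Coxeter group $W$ that depends only on $q$. By Selberg's lemma, $W$ has a torsion-free, orientation-preserving normal subgroup $W_0$ of finite index; see \cite[Ch.~7]{Ratcliffe} for both facts. The closed surfaces $\H^2/W_0$ form a smooth bundle over $[t_0,t_1]$, on which the finite group $F=W/W_0$ acts fiberwise. Trivialize this bundle by the flow of an $F$-invariant lift of $\partial_t$, obtained by averaging. This gives a closed surface $\Sigma$ and a smooth path $\h(t)$ of $F$-invariant hyperbolic metrics with $(\Sigma,\h(t))/F=R(t)$.

Let $\mathcal H$ be the space of $F$-invariant functions in $L^2(\Sigma)$. The invariant $H^1$ functions correspond to $H^1(R(t))$, so the spectrum of $-\Delta_{\h(t)}$ on $\mathcal H$ is the Neumann spectrum of $R(t)$.

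\begin{proposition}\label{prop:bif}
There are $t_j\in[t_0,t_1]$, $j\geq2$, and nonconstant positive $F$-invariant solutions $u_j$ of \eqref{eq:main} on $(\Sigma,\h(t_j))$ such that $u_j\to1$ in $C^\infty(\Sigma)$.
\end{proposition}

\begin{proof}
Let $G_t=\theta(-\Delta_{\h(t)})$ and $S_t=G_t^{1/2}$. The Sobolev norms of the metrics $\h(t)$ are uniformly equivalent, so $S_t\colon H^\nu\to H^{\nu+\gamma}$ is bounded uniformly in $t$. Also, $S_t$ is norm continuous in $t$ as an operator on $L^2$. Indeed, $(1-\Delta_{\h(t)})^{-1}$ is norm continuous, and by the Weierstrass theorem $S_t$ is a limit of polynomials in this operator, uniformly in $t$.

Choose $\Phi\in C_c^\infty(\R)$ with $\Phi'(x)=x^p$ for $\frac12\leq x\leq2$, and define
\[
f_t(w)=\int_\Sigma\Big(\tfrac12w^2-\Phi(S_tw)\Big)\dd A_{\h(t)},\qquad w\in\mathcal H.
\]
This functional is $C^2$, because $S_t$ maps $L^2$ boundedly into $L^r$ for some $r>2$. Its gradient in $L^2(\Sigma,\h(t))$ is $w-S_t\Phi'(S_tw)$. The Palais--Smale condition holds because $\Phi'$ is bounded and $S_t$ is compact. Since $\Phi$ and $\Phi'$ are Lipschitz, $f_t$ is continuous in $t$ in the $C^1$ norm on bounded sets.

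As $S_t1=1$, the function $w=1$ is a critical point, with Hessian $\mathrm{Id}-p\,G_t$. The eigenvalues of this Fredholm operator are $1-p\,\theta(\mu_j)$, where $\mu_j$ are the Neumann eigenvalues of $R(t)$. By \eqref{eq:lambda}, the Morse index is $N(R(t))$, and the nullity is the multiplicity of $\lambda_*$. Proposition~\ref{prop:jump} and Lemma~\ref{lem:bif} now give critical points $w_j\neq1$ of functionals $f_{t_j}$ with $w_j\to1$. The functions $u_j=S_{t_j}w_j\neq1$ tend to $1$ in $L^2$ and satisfy
\begin{equation}\label{eq:truncated}
u_j=G_{t_j}\Phi'(u_j).
\end{equation}

For each $\nu\geq0$, composition with $\Phi'$ maps bounded sets of $H^\nu(\Sigma)$ to bounded sets. For $\nu\leq1$, this holds because $\Phi'$ is Lipschitz. For $\nu>1$, it follows from $H^\nu\subset L^\infty$ and Moser's estimate for smooth $\varphi$ (see \cite[Ch.~13]{Taylor}),
\begin{equation}\label{eq:moser}
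\|\varphi(u)\|_{H^\nu}\leq C\big(\varphi,\nu,\|u\|_{L^\infty}\big)\big(1+\|u\|_{H^\nu}\big),\qquad \nu\geq0.
\end{equation}
Each use of \eqref{eq:truncated} therefore gains $2\gamma$ derivatives. So $(u_j)$ is bounded in every $H^\nu$, and $u_j\to1$ in $C^\infty$. Discarding finitely many terms, we have $\frac12\leq u_j\leq2$, and \eqref{eq:truncated} becomes \eqref{eq:main}. The only positive constant solution of \eqref{eq:main} is $1$, so $u_j$ is nonconstant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\tau\in I$ and $\g(t)=\g_{\S^{n-2}}+\h(t)$. Pass to a subsequence in Proposition~\ref{prop:bif} with $t_j\to t_*$. The metrics $u_j^{4/(n-2\gamma)}\g(t_j)$ have curvature $Q_\gamma(n,1)$ and converge smoothly to $\g(t_*)$. Rescale them to have the volume of $\g(t_j)$. The scaling factors tend to $1$, so $\g(t)$ bifurcates at $t_*$, and the curvatures of the bifurcating metrics tend to $Q_\gamma(n,1)$.

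For each $\tau\in I$, pick one term $u_\tau$ of the sequence, as far along as desired. Its lift to $\H^2$ is nonconstant and invariant under reflection in the sides of some $R_q(t,\tau)$. Since $I$ is uncountable, it remains to show that each homothety class occurs for only countably many $\tau$.

Let $u$ be one of these functions. The isometries of $\H^2$ that preserve $u$ form a closed subgroup containing a cocompact Fuchsian group. Such a Fuchsian group is Zariski dense, so the Lie algebra of the subgroup is an ideal of the simple Lie algebra $\mathfrak{sl}_2(\R)$. This ideal is zero because $u$ is nonconstant. The subgroup is thus discrete, so $u$ has countably many lines of reflection symmetry, and these bound countably many hexagons. If $\g_{u_\tau}$ is homothetic to $\g_u$, then by Lemma~\ref{lem:homothety} one of these hexagons is congruent to $R_q(t,\tau)$ for some $t$. A hexagon determines $\tau$ once we choose which of its six sides lies on $z=0$. Hence only countably many $\tau$ are possible.
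\end{proof}

\section{\texorpdfstring{Infinitely many solutions on $\S^n\setminus\S^k$}{Infinitely many solutions singular along a subsphere}}\label{sec:B}

Now let $0\leq k<\frac n2-\gamma$ be arbitrary. Since $\frac12-\frac1{p+1}=\frac\gamma n<\frac\gamma{k+1}$, the embedding $H^\gamma(\Sigma)\subset L^{p+1}(\Sigma)$ is compact. By duality, $G\colon L^{(p+1)/p}(\Sigma)\to L^{p+1}(\Sigma)$ is compact. Therefore
\[
m(\Sigma)=\max\Big\{\int_\Sigma f\,Gf\ :\ \|f\|_{L^{(p+1)/p}}=1\Big\}>0
\]
is attained.

\begin{lemma}\label{lem:exist}
Equation \eqref{eq:main} has a smooth positive solution $u$ with $\|u\|_{L^{p+1}}^{p-1}=1/m(\Sigma)$.
\end{lemma}

\begin{proof}
By \eqref{eq:product}, $G$ is the product, strongly convergent on $L^2$, of the operators
\[
\frac{A_j}{B_j}+\Big(1-\frac{A_j}{B_j}\Big)A_j\,(A_j-\Delta_\h)^{-1},\qquad j\geq0.
\]
Each of them preserves integrals and, by the maximum principle, nonnegativity. Moreover, the Green's function of $A_0-\Delta_\h$ has a positive lower bound. So there is $c>0$ with $Gf\geq c\int_\Sigma f$ for all $f\geq0$ in $L^2$, and hence in $L^{(p+1)/p}$.

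In particular $|Gf|\leq G|f|$, so we may choose a maximizer $f\geq0$. It satisfies $Gf=m(\Sigma)f^{1/p}$. Then $u=m(\Sigma)^{-1/(p-1)}f^{1/p}$ solves \eqref{eq:main}, has the stated norm, and is bounded below by a positive constant.

Suppose that $u\in L^r$ with $p+1\leq r<\infty$. As $P_\gamma u=Q_\gamma(n,k)\,u^p$, ellipticity gives $(1-\Delta_\h)^\gamma u\in L^{r/p}$. The Sobolev embedding on $\Sigma$ then lowers $1/r$ by a fixed amount, because
\[
\Big(\frac pr-\frac{2\gamma}{k+1}\Big)-\frac1r\leq\frac{2\gamma}n-\frac{2\gamma}{k+1}<0.
\]
After finitely many steps, $u$ is bounded. Smoothness then follows from \eqref{eq:main} and \eqref{eq:moser}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Closed hyperbolic manifolds exist in every dimension \cite{Borel}, and their fundamental groups are infinite and residually finite \cite[Ch.~7]{Ratcliffe}. Choose such a manifold $\Sigma^{k+1}$, or a circle if $k=0$, and connected finite coverings $\Sigma_j\to\Sigma$ with $\Vol(\Sigma_j)\to\infty$. Let $u_j$ be the solution on $\Sigma_j$ given by Lemma~\ref{lem:exist}.

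Fix a smooth $f$ supported in a small ball of $\Sigma$, with $\|f\|_{L^{(p+1)/p}}=1$, and copy it to one sheet of $\Sigma_j$ over that ball. The Cauchy--Schwarz inequality and the bound $1/\theta(\lambda)\leq C(1+\lambda)^n$ give
\[
\Big(\int_{\Sigma_j}f^2\Big)^2\leq\int_{\Sigma_j}f\,Gf\,\int_{\Sigma_j}f\,G^{-1}f\leq C\,m(\Sigma_j)\int_{\Sigma_j}f\,(1-\Delta)^nf.
\]
The first and last integrals do not depend on $j$. Hence $m(\Sigma_j)$ is bounded away from zero, and $\|u_j\|_{L^{p+1}}$ is bounded. Since $\Vol(\Sigma_j)\to\infty$, it follows that $\min u_j\to0$. On the other hand, integrating \eqref{eq:main} gives $\int u_j=\int u_j^p$, so $\max u_j\geq1$. Thus $\max u_j/\min u_j\to\infty$. By Lemma~\ref{lem:homothety}, this ratio is a homothety invariant, so the metrics $\g_{u_j}$ on $\S^n\setminus\S^k$ lie in infinitely many homothety classes.
\end{proof}

\end{document}
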